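# Global solvability of constant coefficient equations and the minimum principle on characteristic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $P(D)$ is surjective on $C^\infty(X)$ if and only if the boundary distance of $X\subset\mathbb R^d$ satisfies the minimum principle on every characteristic hypersurface. The only hypothesis is that no hyperplane whose normal is a singular characteristic touches $\partial X$ along a continuum. This solves the geometric problem of $P$-convexity for supports for all open sets when $P$ is generic, in particular for every operator of real principal type in every dimension. It also solves the problem for all operators when $X$ is a generic smooth domain. The hypothesis cannot be omitted. As an application we characterize star-shaped Runge domains.

## 1. Introduction

Let $P$ be a complex polynomial of degree $m\ge1$ in $d\ge2$ variables, with principal part $P_m$, and let $D=-i\partial$. Let $X\ne\mathbb R^d$ be a nonempty open set. Put
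$$Z=Z(P)=\{\xi\in\mathbb R^d\setminus\{0\}:P_m(\xi)=0\},\qquad d_X(z)=\operatorname{dist}(z,X^c).$$
By Malgrange's theorem ([M], [H2, §10.6]), $P(D)$ is surjective on $C^\infty(X)$ if and only if $X$ is *$P$-convex for supports*, that is,
$$\operatorname{dist}(\operatorname{supp}\varphi,X^c)=\operatorname{dist}(\operatorname{supp}P(-D)\varphi,X^c)\qquad\text{for all }\varphi\in C_c^\infty(X).\tag{1}$$
This condition also underlies Runge approximation for non-elliptic operators [K21]. It is a classical problem to express it in terms of the geometry of $X$.

### Previous results

Convex sets always satisfy (1), and every open set does if $P$ is elliptic. Hörmander showed that (1) forces $d_X$ to satisfy the minimum principle in characteristic hyperplanes [H2, Theorem 10.8.1]. Geometric characterizations were known in the following cases (see the accounts in [K19, CK]).

- All operators in the plane (Hörmander [H2, Theorem 10.8.3]).
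- First order operators (Zachmanoglou [Z]), and operators that act along a subspace and are elliptic there (Nakane [N]).
- Operators whose principal part is the wave operator (Persson [P81]; [H2, Theorem 10.8.6]).
- In $\mathbb R^3$, operators of principal type when $\partial X$ is $C^2$, and operators of real principal type (Persson [P79, P93]).
- Operators of real principal type, when $\partial X$ contains no line segment, or when $X$ is bounded with analytic boundary (Tintarev [T88, T92]).
- Operators with a single characteristic direction (Kalmes [K19]), and operators that are orthogonally degenerate on a linear characteristic cone, including semi-elliptic operators (Ciaś–Kalmes [CK]).

The 2026 paper [CK] describes the problem in arbitrary dimension as "far from being solved".

### The main theorem

An embedded $C^1$ hypersurface $\Sigma\subset X$, not necessarily closed, is *characteristic* if its nonzero normals lie in $Z$. The function $d_X$ satisfies the *minimum principle* on $\Sigma$ if
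$$\min_L d_X=\min_{\partial_\Sigma L}d_X\qquad\text{for every compact }L\subset\Sigma.$$
A vector $\xi\neq0$ is a *normal* to a closed set $F$ at $y\in F$ if $y$ is a nearest point of $F$ to $y+r\xi$ for some $r>0$.

For $\theta\in\mathbb R^d$ with $P_m(\theta)\ne0$, let $\mu_\theta(\xi)$ be the order of vanishing of $\tau\mapsto P_m(\xi+\tau\theta)$ at $\tau=0$. Call $\xi_0\in Z$ **regular** if, near $\xi_0$, the set $Z$ is a real analytic submanifold on which $\mu_\theta$ is constant for some such $\theta$. Otherwise call $\xi_0$ **singular**. If $P_m$ has constant multiplicity on $Z$ near $\xi_0$, then the condition on $\mu_\theta$ holds for generic $\theta$.

Our hypothesis is the following.

> **(T)** For every singular $\xi\in Z$ and every $c\in\mathbb R$, the set of points $y\in\partial X$ with $y\cdot\xi=c$ at which $\xi$ is a normal to $X^c$ contains no continuum.

Here a continuum is a compact connected set with more than one point.

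**Theorem 1.** *Consider the following conditions.*

(a) *$P(D)$ is surjective on $C^\infty(X)$.*

(b) *$d_X$ satisfies the minimum principle on every real analytic characteristic hypersurface in $X$.*

(c) *$d_X$ satisfies the minimum principle on every $C^1$ characteristic hypersurface in $X$.*

(d) *If $K\subset F\subset X$ are compact and all normals to $F$ at points of $F\setminus K$ lie in $Z$, then $\operatorname{dist}(F,X^c)=\operatorname{dist}(K,X^c)$.*

*Condition* (d) *always implies the other three. If* (T) *holds, all four are equivalent.*

That (d) implies the others is essentially Holmgren's theorem. The implications (a)⇒(d) and (b)⇒(d) are the new content.

**Corollary 2 (arbitrary open sets).** *Conditions* (a)–(d) *are equivalent for every open $X$ if all points of $Z$ are regular. This is so in each of the following cases.*

1. *$P$ is of real principal type: $P_m$ is real and $\nabla P_m\neq0$ on $Z$.*
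2. *$\nabla\operatorname{Re}P_m$ and $\nabla\operatorname{Im}P_m$ are linearly independent on $Z$.*
3. *$P$ has finitely many characteristic directions.*
4. *$Z\cup\{0\}$ is a linear subspace and $\mu_\theta=m$ on $Z$ for some $\theta$.*
5. *$d=3$ and $\nabla P_m\ne0$ on $Z$.*

*If such a $P(D)$ is surjective on $C^\infty(X)$, then so is every nonzero $Q(D)$ with $Z(Q)\subset Z(P)$. In particular, surjectivity of $P(D)$ does not depend on its lower order terms.*

Cases 1 and 2 cover open dense sets of real and of complex principal parts, respectively, in every dimension and degree. Cases 1–5 include every operator in the list of previous results.

**Corollary 3 (arbitrary operators).** *If no hyperplane is tangent to $\partial X$ along a continuum, in the sense of* (T)*, then* (a)–(d) *are equivalent for every $P$. This applies to a residual set of bounded smooth domains.*

**Corollary 4 (Runge domains).** *Let $X$ be star-shaped and assume* (T)*. The solutions of $P(D)u=0$ in $\mathscr D'(\mathbb R^d)$ are dense among the solutions in $\mathscr D'(X)$ if and only if* (b) *holds. In that case the corresponding density statement also holds in $C^\infty(X)$.*

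We do not give a general criterion when (T) fails. The example in §6 shows that any such criterion must involve the lower order terms of $P$.

### Method

A counterexample to (d) is a compact set with no regularity, and it may come closest to $\partial X$ along a large and irregular subset. In §§4–5 we replace it by an explicit analytic envelope of characteristic hyperplanes. We use doubling of variables and Alexandrov's theorem, as in the theory of viscosity solutions [CIL], with perturbations that preserve the characteristic equation exactly.

In §3 we construct a null solution along the whole contact set of such an envelope. We integrate Hörmander's half-space solutions [H1, Theorem 8.6.7] over complex cycles, in the spirit of Leray. The use of semi-global null solutions to disprove $P$-convexity goes back to Persson; see [P79].

## 2. Semiconcave functions

A function $f$ is *semiconcave* if locally $f-C|z|^2$ is concave for some $C$. It is *semiconvex* if $-f$ is semiconcave. We use the following standard facts.

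**(S1)** A semiconcave $f$ is locally Lipschitz and has supergradients everywhere. If $f$ is differentiable at $z$, then its only supergradient there is $\nabla f(z)$, and its supergradients at $z'$ tend to $\nabla f(z)$ as $z'\to z$.

**(S2)** If a sum of semiconcave functions has a local minimum at $z$, each summand is differentiable at $z$.

**(S3)** Let $n(c)=\min_\zeta\Phi(c,\zeta)$, where the functions $\Phi(\cdot,\zeta)$ are uniformly semiconcave. Then $n$ is semiconcave. If $\zeta$ is a minimizer for $c$, every supergradient of $\Phi(\cdot,\zeta)$ at $c$ is a supergradient of $n$.

**(S4)** (Alexandrov; see [V, Theorem 14.25].) At almost every $c_0$, a semiconcave $n$ has a second order Taylor expansion with a symmetric Hessian $N$, and every supergradient at $c$ equals $\nabla n(c_0)+N(c-c_0)+o(|c-c_0|)$.

Write $z=(y,t)\in\mathbb R^k\times\mathbb R^{d-k}$. The next lemma is a quantitative version of the propagation of normals due to Bony and Sjöstrand (see [H1, §8.5]).

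**Lemma 5.** *Given $\gamma\in C_c^\infty(\mathbb R^k,\mathbb R^{d-k})$ and $r,C_0>0$, there are $\varepsilon,C>0$ with the following property. Let $g$ be defined on the ball of radius $r$ about $z_0=(y_0,t_0)$, and assume that*

- *$g+C_0|z|^2$ is convex;*
- *$\partial_tg=\gamma(\partial_yg)$ wherever $g$ is differentiable;*
- *$g$ is differentiable at $z_0$, and $g\le\ell+C_0|z-z_0|^2$, where $\ell$ is its first order Taylor polynomial at $z_0$.*

*Put $p=\partial_yg(z_0)$ and $y(t)=y_0-\gamma'(p)^T(t-t_0)$. Then*
$$|(g-\ell)(y(t)+v,t)|\le C|v|^2\qquad\text{for }|v|\le\varepsilon,\ |t-t_0|\le\varepsilon .$$

*Proof.* Let $G(v,s)=(g-\ell)(y(t_0+s)+v,t_0+s)$. Almost everywhere,
$$\partial_sG=\gamma(p+\partial_vG)-\gamma(p)-\gamma'(p)\partial_vG .$$
Hence there are $r_1,C_1>0$, depending only on $\gamma,r,C_0$, such that on the ball of radius $r_1$ the function $G+C_1|v|^2$ is convex in $v$ and
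$$|G|\le C_1(|v|^2+|s|^2),\qquad |\partial_sG|\le C_1|\partial_vG|^2\ \text{ a.e.}$$
Choose $\varepsilon<r_1/4$ with $361\,\varepsilon C_1^2<1$. For $0<\kappa\le\varepsilon$ put
$$N(\kappa)=\sup_{|v|\le3\varepsilon,\ |s|\le\varepsilon}\frac{|G(v,s)|}{|v|^2+\kappa^2}.$$
This function is continuous, and $N(\varepsilon)\le C_1$.

Let $|v|,|s|\le\varepsilon$ and $\varrho^2=|v|^2+\kappa^2$. At a point of differentiability,
$$\partial_vG(v,s)\cdot v'\le G(v+v',s)-G(v,s)+C_1|v'|^2 .$$
Taking $|v'|=\varrho$ gives $|\partial_vG|\le(6N(\kappa)+C_1)\varrho$. Integrating in $s$, first for almost every $v$ and then for all $v$ by continuity, we get
$$|G(v,s)|\le C_1|v|^2+\varepsilon C_1(6N(\kappa)+C_1)^2\varrho^2 .$$
For $\varepsilon\le|v|\le3\varepsilon$ we have $|G|\le2C_1|v|^2$ directly. Thus
$$N(\kappa)\le2C_1+\varepsilon C_1(6N(\kappa)+C_1)^2 .$$
This excludes the value $N(\kappa)=3C_1$. By continuity $N(\kappa)<3C_1$ for all $\kappa$. Let $\kappa\to0$. ∎

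## 3. Null solutions along envelopes

A *characteristic patch* is a real analytic map $\xi:U\to Z$, with $U\subset\mathbb R^k$ open and $k\geq 1$, such that $\mu_\theta\circ\xi$ is constant for some $\theta$.

Let $E\subset\mathbb R^d$ be compact and nonempty. Suppose that $\xi$ is a characteristic patch, $h:U\to\mathbb R$ is real analytic, $p_0\in U$, and
$$\psi(z,p)=z\cdot\xi(p)+h(p)$$
satisfies
$$\psi_p(z,p_0)=0,\qquad\det\psi_{pp}(z,p_0)\ne0\qquad(z\in E).$$
For $z$ near $E$, the function $\psi(z,\cdot)$ has a unique critical point $p(z)$ near $p_0$. We call $\phi(z)=\psi(z,p(z))$ an **envelope along $E$**. It is real analytic, and
$$\nabla\phi(z)=\xi(p(z))\in Z .$$
So its level sets are characteristic hypersurfaces, and $\nabla\phi=\xi(p_0)$ on $E$.

**Proposition 6.** *Let $\phi$ be an envelope along $E$ with $\phi=0$ on $E$, and let $z_0\in E$. There are a neighbourhood $V$ of $E$ and $u\in C^\infty(V)$ such that*
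$$P(-D)u=0,\qquad z_0\in\operatorname{supp}u\subset\{\phi\ge0\}.$$

*Proof.* Write $P(-D)=Q(\partial)$, where $Q(\zeta)=P(i\zeta)$. Dot products of complex vectors are bilinear.

**Step 1: a holomorphic family of half-space solutions.** Let $\mu$ be the constant value of $\mu_\theta\circ\xi$. Extend $\xi$ and $h$ holomorphically to a small complex ball $U_{\mathbb C}$ about $p_0$. By analytic continuation,
$$Q_m(\xi(p)+\sigma\theta)=\sigma^\mu q(p,\sigma),$$
and we may assume $|q|\ge c>0$ for $p\in U_{\mathbb C}$, $|\sigma|\le c$. Uniformly on this set,
$$s^{-m}Q(s\xi(p)+s\sigma\theta)=\sigma^\mu q(p,\sigma)+O(|s|^{-1}).$$
By Rouché's theorem, for large complex $s$ the left side has exactly $\mu$ zeros $\sigma_j(p,s)$ in $|\sigma|\le c$. They are $O(|s|^{-1/\mu})$. Put
$$e(z,p,s)=\frac1\mu\sum_{j=1}^\mu\exp\big(s\sigma_j(p,s)\,\theta\cdot(z-z_0)\big).$$
By the residue theorem, $e$ is holomorphic. It satisfies $Q(\partial_z+s\xi(p))e=0$, and $|e|\le\exp(C|s|^{1-1/\mu})$ for bounded complex $z$.

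Fix $\rho\in(1-1/\mu,1)$. For large $R$ and real $\tau$ define
$$W(z,p,\tau)=\frac1{2\pi i}\int_{\operatorname{Re}s=R}\exp(s\tau-s^\rho)\,e(z,p,s)\,ds .$$
Since $\operatorname{Re}s^\rho\ge|s|^\rho\cos(\pi\rho/2)$, the integral converges with all derivatives and does not depend on $R$. Letting $R\to\infty$ shows that $W=0$ for $\tau\le0$. Thus $W$ belongs to the space $\mathcal W$ of smooth functions on $\mathbb R^d\times U_{\mathbb C}\times\mathbb R$ that are holomorphic in $p$ and vanish for $\tau\le0$. Moreover,
$$Q(\partial_z+\xi(p)\partial_\tau)W=0.\tag{2}$$

On the hyperplane $\theta\cdot(z-z_0)=0$ we have $e=1$. There $W=\omega(\tau)$, the inverse Laplace transform of $\exp(-s^\rho)$. This is the density of a one-sided stable law, so $\omega\ge0$ [F, §XIII.6]. Also $0\in\operatorname{supp}\omega$, since otherwise the Laplace transform would decay exponentially.

**Step 2: complex Morse coordinates along $E$.** Taylor's formula with integral remainder gives
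$$\psi(z,p)=\phi(z)-A(z,p)(p-p(z))\cdot(p-p(z)).$$
Here $A$ is a symmetric matrix, smooth in $z$ and holomorphic in $p$, which is real and invertible on $E\times\{p_0\}$.

Choose a branch of the square root on $\mathbb C\setminus i(-\infty,0]$. The holomorphic functional calculus defines a symmetric square root $A^{1/2}$ near the whole of $E\times\{p_0\}$. Put $w=A(z,p)^{1/2}(p-p(z))$. By the inverse function theorem and compactness, we can solve for $p=\pi(z,w)\in U_{\mathbb C}$ when $z$ lies in a neighbourhood $V$ of $E$ and $|w|<2\delta$, for some $\delta>0$. The map $\pi$ is smooth, is holomorphic in $w$, and has $J=\det\partial_w\pi\ne0$. For real $w$,
$$\psi(z,\pi(z,w))=\phi(z)-|w|^2\in\mathbb R .$$
Shrink $V$ so that $|\phi|<\delta^2$ on $V$.

**Step 3: superposition.** For $H\in\mathcal W$ and real $w$ put
$$\widetilde H(z,w)=H\big(z,\pi(z,w),\psi(z,\pi(z,w))\big),\qquad I[H](z)=\int_{w\in\mathbb R^k,\ |w|<2\delta}\widetilde H J\,dw .$$
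The integrand is smooth and vanishes when $|w|^2\ge\phi(z)$. Hence $I[H]$ is smooth on $V$ and supported in $\{\phi\ge0\}$.

Let $H_j=(\partial_{z_j}+\xi_j(p)\partial_\tau)H\in\mathcal W$ and $\beta=(\partial_w\pi)^{-1}\partial_{z_j}\pi$. Since $H$ and $\psi$ are holomorphic in $p$, the chain rule gives
$$\partial_{z_j}\widetilde H=\widetilde{H_j}+\beta\cdot\nabla_w\widetilde H .$$
The cofactor matrix of $\partial_w\pi$ is divergence free (Piola's identity), so $\partial_{z_j}J=\operatorname{div}_w(J\beta)$. Therefore
$$\partial_{z_j}(\widetilde HJ)=\widetilde{H_j}J+\operatorname{div}_w(\widetilde HJ\beta),$$
and $\partial_{z_j}I[H]=I[H_j]$. By (2), $u=I[W]$ solves $Q(\partial)u=0$.

Finally, let $z$ be close to $z_0$, with $\theta\cdot(z-z_0)=0$ and $\phi(z)>0$. Then
$$\frac{u(z)}{J(z_0,0)}=\int_{|w|^2<\phi(z)}\omega(\phi(z)-|w|^2)\,\frac{J(z,w)}{J(z_0,0)}\,dw$$
has positive real part. Such points $z$ accumulate at $z_0$, because $\nabla\phi(z_0)\in Z$ is not parallel to $\theta$. Hence $z_0\in\operatorname{supp}u$. ∎

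## 4. Replacing a nonsmooth solution by an envelope

We say that a function $f$ is **trapped** if there is an envelope $\phi$ along some compact set $E$ such that $f-\phi$ is constant on $E$ and strictly larger than this constant on $V\setminus E$, for some neighbourhood $V$ of $E$.

**Proposition 7.** *Let $\gamma\in C_c^\infty(\mathbb R^k,\mathbb R^{d-k})$. Suppose that $\xi(p)=(p,\gamma(p))$ restricts to a characteristic patch on $U$, and let $U'\Subset U$. Let $f-\frac12|z|^2$ be concave and $g+\frac12|z|^2$ be convex on $\mathbb R^d$. Suppose that $\Omega$ is a bounded open set with*
$$\min_{\overline\Omega}(f-g)<\min_{\partial\Omega}(f-g),$$
*and that $\nabla g\in\xi(U')$ at all points of $\Omega$ where $g$ is differentiable. Then $f$ is trapped.*

*Proof.* Write $\Psi(y,t,p)=y\cdot p+t\cdot\gamma(p)$.

**Step 1: a family of minimization problems.** For $\lambda>0$ and $c=(a,b)\in\mathbb R^k\times\mathbb R^k$ define
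$$\Theta_c(x,y,t)=\max_{p\in\mathbb R^k}\Big\{\Psi(y,t,p)-\Psi(x,t,p+b)-a\cdot p-\tfrac\lambda2|p|^2\Big\},\tag{3}$$
$$\Phi_c(x,y,t)=f(x,t)-g(y,t)+\Theta_c(x,y,t).$$
Let $n(c)$ be the minimum of $\Phi_c$ over the compact set where $(x,t),(y,t)\in\overline\Omega$. Let $M(c)$ be the set of minimizers.

We have $\Theta_0=|x-y|^2/(2\lambda)$. So, as $\lambda\to0$, the points of $M(0)$ accumulate only at points $(x,x,t)$ for which $(x,t)$ minimizes $f-g$. Fix $\lambda$ so small that $M(0)$ lies in the open set where $(x,t),(y,t)\in\Omega$.

From now on $t$ stays in a fixed bounded set, and $c$ lies in a ball about $0$ so small that the following hold.

- The function in braces in (3) has Hessian $\le-\frac\lambda2I$ in $p$. Thus the maximizer $p$ is unique, and $p$ and $\Theta_c$ are smooth in $(c,x,y,t)$.
- All the sets $M(c)$ lie in a fixed compact subset of the open set above.
- $U'+b\subset U$.

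Let $(x,y,t)\in M(c)$, let $p$ be the corresponding maximizer in (3), and put
$$\eta=\Psi_p(y,t,p)=y+\gamma'(p)^Tt .$$
On a ball of fixed radius about $(y,t)$ we have
$$g(y',t')\le f(x,t')+\Theta_c(x,y',t')-n(c),$$
with equality at the centre. The right side is uniformly semiconcave. By (S2), $g$ is differentiable at $(y,t)$, with $\partial_yg=\partial_y\Theta_c=p$; in particular $p\in U'$. Moreover, Lemma 5 applies with constants $\varepsilon,C$ independent of $c$ and of the minimizer. It gives a number $h_*$, depending on the minimizer, such that
$$|g(y',t')-\Psi(y',t',p)-h_*|\le C|v|^2\quad\text{if }\ y'=\eta-\gamma'(p)^Tt'+v,\ \ |v|\le\varepsilon,\ \ |t'-t|\le\varepsilon.\tag{4}$$

The critical point equation in (3) reads
$$\Psi_p(x,t,p+b)=\eta-a-\lambda p.\tag{5}$$
By (S3), $n$ is semiconcave, and each minimizer provides the supergradient
$$\partial_c\Theta_c=(-p,\ a+\lambda p-\eta).\tag{6}$$

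**Step 2: a generic parameter.** For each closed ball $B\subset\mathbb R^{d-k}$ with rational centre and radius, let $\mathcal C_B$ be the set of $c$ for which some point of $M(c)$ has $t\in B$. These sets are relatively closed. By Lebesgue's density theorem we can choose $c_0=(a_0,b_0)$ such that (S4) holds for $n$ at $c_0$, with Hessian $N$, and $c_0$ is a density point of every $\mathcal C_B$ that contains it.

By (6), all points of $M(c_0)$ give the same pair $(p_0,\eta_0)$. In view of (5),
$$M(c_0)=\{(x(t),y(t),t):t\in T\},\qquad y(t)=\eta_0-\gamma'(p_0)^Tt,$$
where $T$ is compact and $x(t)$ is affine. By (4), points of $T$ at distance at most $\varepsilon$ have the same number $h_*$. Fix one value $h_0$ that occurs, and let $T_0\subset T$ be the compact set on which it occurs. Let $T_1$ be the closed $\varepsilon/2$-neighbourhood of $T_0$. Then $T\cap T_1=T_0$, and the function
$$G(v,t)=g(y(t)+v,t)-\Psi(y(t)+v,t,p_0)-h_0$$
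satisfies $|G(v,t)|\le C|v|^2$ for $t\in T_1$ and $|v|\le\varepsilon$.

Define a linear map $\mathcal L:\dot c=(\dot a,\dot b)\mapsto(\dot p,\dot\eta)$ by
$$N\dot c=(-\dot p,\ \dot a+\lambda\dot p-\dot\eta).$$
By (6) and (S4), every point of $M(c)$ satisfies
$$(p,\eta)=(p_0,\eta_0)+\mathcal L(c-c_0)+o(|c-c_0|).\tag{7}$$
On $\ker\mathcal L$ we have $N\dot c=(0,\dot a)$. Since $N$ is symmetric, any two vectors of the kernel satisfy $\dot a_1\cdot\dot b_2=\dot a_2\cdot\dot b_1$. So the kernel is isotropic for the standard symplectic form on $\mathbb R^{2k}$, and has dimension at most $k$. Therefore the range $\Lambda$ of $\mathcal L$ satisfies
$$\dim\Lambda\ge k.\tag{8}$$

**Step 3: a second order expansion along the whole contact set.** Put $\Gamma_t=\partial_p^2(t\cdot\gamma)(p_0)$. We claim that, for every $t\in T_1$:

- the map $\Lambda\ni(\dot p,\dot\eta)\mapsto\dot\eta-\Gamma_t\dot p\in\mathbb R^k$ is bijective;
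- the matrix $A_t$ defined by $A_t(\dot\eta-\Gamma_t\dot p)=\dot p$ for $(\dot p,\dot\eta)\in\Lambda$ is symmetric.

We also claim that
$$G(v,t)=\tfrac12A_tv\cdot v+o(|v|^2)\qquad\text{uniformly for }t\in T_1.\tag{9}$$

Take any sequences $t_j\to t$ in $T_1$ and $\delta_j\downarrow0$, and put $G_j(v)=\delta_j^{-2}G(\delta_jv,t_j)$. The functions $G_j+\frac12|v|^2$ are convex, and $|G_j|\le C|v|^2$ for $|v|\le\varepsilon/\delta_j$. A subsequence therefore converges locally uniformly to a semiconvex function $G_\infty$ with $|G_\infty|\le C|v|^2$.

Choose $t_*\in T_0$ with $|t-t_*|\le\varepsilon/2$, and a rational ball $B\ni t_*$ of diameter less than $\varepsilon/4$. Let $(\dot p,\dot\eta)=\mathcal L\dot c$. Since $c_0$ is a density point of $\mathcal C_B$, there are $c_j\in\mathcal C_B$ with $c_j=c_0+\delta_j\dot c+o(\delta_j)$. Let $(p_j,\eta_j)$ be the pair attached to a point of $M(c_j)$ whose last component lies in $B$.

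For large $j$, estimate (4) for this minimizer applies with $t'=t_j$. It shows that $g(\cdot,t_j)$ has gradient $p_j$ at $\eta_j-\gamma'(p_j)^Tt_j$. By (7), $G_j$ therefore has gradient $\dot p+o(1)$ at a point $\dot\eta-\Gamma_t\dot p+o(1)$. Passing to the limit in the subgradient inequality, we find that
$$\dot p\ \text{ is a subgradient of }G_\infty\text{ at }\dot\eta-\Gamma_t\dot p,\qquad\text{for every }(\dot p,\dot\eta)\in\Lambda .$$
The only subgradient of $G_\infty$ at $0$ is $0$. So the map in the claim is injective, and by (8) it is bijective. It follows that $\nabla G_\infty(v)=A_tv$ almost everywhere. Hence $A_t$ is symmetric and $G_\infty(v)=\frac12A_tv\cdot v$. The matrix $A_t$ is continuous in $t$ by its definition, and the sequences were arbitrary. This proves (9).

**Step 4: a smooth solution below $g$.** Fix $t_0\in T_0$, and put $A=A_{t_0}$ and $\Delta_t=\Gamma_t-\Gamma_{t_0}$. By Step 3, $I-\Delta_tA$ is invertible for $t\in T_1$, and $A_t=A(I-\Delta_tA)^{-1}$. Consider
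$$\widetilde A_t=(A-\sigma I)\big(I-\Delta_t(A-\sigma I)\big)^{-1}.$$
Its derivative in $\sigma$ at $\sigma=0$ is $-(I-A\Delta_t)^{-1}(I-\Delta_tA)^{-1}$, which is negative definite, uniformly on $T_1$. Fix $\sigma>0$ small, with $A-\sigma I$ invertible. Then for $t\in T_1$,
$$\widetilde A_t^{-1}=\Xi-\Gamma_t,\qquad\widetilde A_t<A_t,\tag{10}$$
where $\Xi=(A-\sigma I)^{-1}+\Gamma_{t_0}$ is symmetric and independent of $t$. Define
$$h(p)=h_0-\eta_0\cdot(p-p_0)-\tfrac12\Xi(p-p_0)\cdot(p-p_0),$$
$$\psi^0(y,t,p)=\Psi(y,t,p)+h(p),\qquad Y(p,t)=-\gamma'(p)^Tt-\nabla h(p).$$
Thus $\psi^0_p(y,t,p)=0$ exactly when $y=Y(p,t)$, and $Y(p_0,t)=y(t)$. At $p=p_0$ we have $\psi^0_{pp}=-\widetilde A_t^{-1}$.

Put $v=Y(p,t)-y(t)=\widetilde A_t^{-1}(p-p_0)+O(|p-p_0|^2)$. Taylor's formula in $p$ gives
$$\psi^0(Y,t,p)=\Psi(Y,t,p_0)+h_0+\tfrac12\widetilde A_tv\cdot v+O(|v|^3).$$
By (9) and (10), for all $t\in T_1$ and all $p$ in a fixed neighbourhood of $p_0$,
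$$g(Y(p,t),t)\ge\psi^0(Y(p,t),t,p),\qquad\text{with equality when }p=p_0.\tag{11}$$

**Step 5: the envelope.** Put $E=\{(x(t),t):t\in T_0\}$ and
$$\psi(x,t,p)=\Psi(x,t,p+b_0)+a_0\cdot p+\tfrac\lambda2|p|^2+h(p).$$
For $c=c_0$, the function in braces in (3) is $\psi^0(y,t,p)-\psi(x,t,p)$. It follows that $\psi_p(\cdot,p_0)=0$ on $E$.

Let $t\in T_0$, and let $-R_t<0$ be the $p$-Hessian of the function in braces at $(x(t),y(t),t,p_0)$. Then $\partial_y^2\Theta_{c_0}(x(t),y(t),t)=R_t^{-1}$. Minimality of $\Phi_{c_0}$ in $y$, together with (9), gives $R_t^{-1}\ge A_t>\widetilde A_t$. Hence
$$\psi_{pp}(x(t),t,p_0)=R_t-\widetilde A_t^{-1}=R_t(\widetilde A_t-R_t^{-1})\widetilde A_t^{-1}$$
is invertible. So $\psi$ defines an envelope $\phi$ along $E$, for the patch $p\mapsto\xi(p+b_0)$.

For $(x,t)$ near $E$, let $p$ be the critical point of $\psi(x,t,\cdot)$ near $p_0$, and let $y=Y(p,t)$. Then $p$ is critical for the strictly concave function $\psi^0(y,t,\cdot)-\psi(x,t,\cdot)$, so it is the maximizer in (3). Thus $\Theta_{c_0}(x,y,t)=\psi^0(y,t,p)-\phi(x,t)$. By (11),
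$$f(x,t)-\phi(x,t)=\Phi_{c_0}(x,y,t)+\big(g(y,t)-\psi^0(y,t,p)\big)\ge n(c_0).$$
Equality holds on $E$. Conversely, equality forces $(x,y,t)\in M(c_0)$. Then $t\in T\cap T_1=T_0$, so $(x,t)\in E$. Hence $f$ is trapped. ∎

## 5. Proof of Theorem 1

Assume (d). For $\varphi\in C_c^\infty(X)$, take $F=\operatorname{supp}\varphi$ and $K=\operatorname{supp}P(-D)\varphi$. By Holmgren's theorem [H1, Theorem 8.6.5], all normals to $F$ at points outside $K$ lie in $Z$. This gives (1), and hence (a). Taking $F=L\subset\Sigma$ and $K=\partial_\Sigma L$ gives (c), which implies (b).

Now assume that (T) holds and that (d) fails for $K\subset F$. We show that (a) and (b) both fail. Put $r=\operatorname{dist}(F,X^c)<\operatorname{dist}(K,X^c)$ and
$$f(z)=\tfrac12\operatorname{dist}(z,X^c)^2,\qquad g(z)=-\tfrac12\operatorname{dist}(z,F)^2 .$$
Then $f-\frac12|z|^2$ is concave and $g+\frac12|z|^2$ is convex. Where the gradients exist, $z-\nabla f(z)$ is the nearest point of $X^c$ to $z$, and $z+\nabla g(z)$ is the nearest point of $F$.

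We have $f-g\ge r^2/4$. Equality holds on the nonempty compact set where both distances equal $r/2$. On this set $\operatorname{dist}(z,K)>r/2$. So the set has a bounded open neighbourhood $\Omega$ on which $0<\operatorname{dist}(z,F)<\operatorname{dist}(z,K)$. In $\Omega$ we have $\nabla g\in Z$ wherever the gradient exists.

Put
$$\nu(a)=\min_{z\in\overline\Omega}\big(f(z+a)-g(z)\big),$$
for $a$ in a ball about $0\in\mathbb R^d$ so small that all minimizers lie in $\Omega$. By (S2) and (S3), $\nu$ is semiconcave, and at each point of differentiability
$$\nabla\nu(a)=\nabla f(z+a)=\nabla g(z)\in Z\qquad\text{for every minimizer }z.\tag{12}$$
We first prove that $f$ is trapped.

**Case 1: some gradient $\xi_0=\nabla\nu(a)$ is regular.** Choose orthonormal coordinates in which $Z$ is, near $\xi_0$, the graph $\xi(p)=(p,\gamma(p))$ of an analytic map on $U\subset\mathbb R^k$, with $1\le k\le d-1$. After shrinking $U$, this is a characteristic patch, and $\gamma$ extends to a $C_c^\infty$ map. Choose an open $U'\Subset U$ with $\xi_0\in\xi(U')$.

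By (12) and (S1), the set of minimizers for $a$ has an open neighbourhood $\Omega'\Subset\Omega$ in which $\nabla g\in\xi(U')$ wherever the gradient exists. Proposition 7, applied to $f$, $g(\cdot-a)$ and $\Omega'+a$, shows that $f$ is trapped.

**Case 2: all gradients of $\nu$ are singular.** Fix $\theta$ with $P_m(\theta)\neq0$. Stratify the semialgebraic set $Z\cap S^{d-1}$ compatibly with the level sets of $\mu_\theta$ [BCR, §9.1], and take cones. This partitions $Z$ into finitely many real analytic submanifolds, on each of which $\mu_\theta$ is constant. If a stratum meets the closure of a different stratum, the latter has larger dimension.

Choose a point of differentiability $a_0$ for which the stratum $S$ containing $\nabla\nu(a_0)$ has the largest possible dimension. By (S1) and maximality, all gradients of $\nu$ near $a_0$ lie in $S$. In suitable coordinates they therefore lie in the image of a characteristic patch $\xi(p)=(p,\gamma(p))$ that parametrizes a piece of $S$. Extend $\gamma$ as before.

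Choose $a_1$ near $a_0$ at which (S4) holds, and write $\nabla\nu(a_1)=\xi_1=\xi(p_1)$. Lemma 5 applies to $z\mapsto-\nu(a_1-z)$ at $z=0$. For small $z=(y,t)$ it gives
$$\nu(a_1+z)\ge\nu(a_1)+\xi_1\cdot z-C|v|^2,\qquad v=y+\gamma'(p_1)^Tt .$$
Let $z_1$ be a minimizer for $a_1$. Then $f(z_1+a_1+z)-g(z_1)\ge\nu(a_1+z)$, with equality at $z=0$. After moving the origin to $z_1+a_1$, we obtain
$$f(z)\ge f(0)+\xi_1\cdot z-C|v|^2 .$$

Let $\psi(z,p)=z\cdot\xi(p)+|p-p_1|^2/(4C+8)$. For small $z$ it has a nondegenerate critical point $p(z)$ near $p_1$. Since $\psi_p(z,p_1)=v$, we have $p(z)=p_1$ when $v=0$, and the critical value is
$$\phi(z)=\xi_1\cdot z-(C+2)|v|^2+O(|z||v|^2).$$
Thus $f-\phi\ge f(0)+|v|^2$ in a neighbourhood of a small closed ball $B$ about $0$.

Let $E_1=\{z\in B:f(z)-\phi(z)=f(0)\}$. This compact set contains $0$. On it $v=0$, and $\nabla f=\nabla\phi=\xi_1$ by (S2). Consequently $f=|\xi_1|^2/2$ on $E_1$, and so $\xi_1\cdot z=\phi(z)=0$ there. Thus $E_1-\xi_1$ is a subset of $\partial X$, it lies in one hyperplane orthogonal to $\xi_1$, and $\xi_1$ is a normal to $X^c$ at each of its points.

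Since $\xi_1$ is singular, (T) implies that $E_1$ is totally disconnected. Being compact, it has a relatively open and closed subset $E\ni0$ contained in the interior of $B$. The function $\phi$ is an envelope along $E$, and it shows that $f$ is trapped.

**Conclusion.** Let $\phi,E,V$ be as in the definition of "trapped". By (S2), $\nabla f=\nabla\phi$ on $E$, and this is a constant nonzero vector. So $d_X$ has a constant value $r_0>0$ on $E$. Then $\phi$ is constant on $E$ too, and we may normalize it to vanish there. Shrink $V$ so that $V\subset X$ and Proposition 6 provides a solution $u$ on $V$. Since $f-\phi>r_0^2/2$ on $V\setminus E$,
$$d_X>r_0\quad\text{on }\{z\in V\setminus E:\phi(z)\ge0\}.\tag{13}$$

Choose $\chi\in C_c^\infty(V)$ equal to $1$ near $E$. The support of $\chi u$ meets $E$. The support of $P(-D)(\chi u)$ is a compact subset of the set in (13). So (1) fails, and therefore (a) fails.

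The set $\Sigma=\{z\in V:\phi(z)=0\}$ is a real analytic characteristic hypersurface. The compact set $L=\Sigma\cap\operatorname{supp}\chi$ contains $E$ in its relative interior. By (13), $\min_Ld_X=r_0<\min_{\partial_\Sigma L}d_X$. So (b) fails. ∎

**Remarks.**

1. The proof shows that it suffices to test (b) on level sets of envelopes for which $\xi$ is a graph and $h$ is a quadratic polynomial. For real principal type, the set $E$ lies on a single bicharacteristic line.
2. The equivalence (a)⇔(b) also holds when $P$ is a product of factors that each satisfy (T) for $X$. Indeed, a product of commuting operators is surjective if and only if each factor is. A connected analytic hypersurface is characteristic for the product if and only if it is characteristic for some factor.

## 6. The corollaries and the need for (T)

*Proof of Corollary 2.* If all points of $Z$ are regular, (T) is vacuous. In cases 1–3, $Z$ is a manifold on which the multiplicity of $P_m$ is locally constant. Case 4 is immediate from the definition.

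In case 5, write $P_m=G\,(A+iB)$ with real forms $G,A,B$, where $A$ and $B$ are coprime. By Bézout's theorem, $A+iB$ vanishes on at most finitely many real lines. Since $\nabla P_m\ne0$ on $Z$, the two factors have no common zero in $Z$, and $\nabla G\neq0$ at the nonzero real zeros of $G$. So $Z$ is locally a manifold on which $P_m$ has multiplicity one.

For the last assertion, surjectivity of $P(D)$ gives (d) for $P$. This implies (d) for $Q$, and hence (a) for $Q$. ∎

Cases 1 and 2 say that $0$ is a regular value of $P_m$ on $S^{d-1}$, as a real or a complex valued map. These conditions are open, and they are dense by parametric transversality.

*Proof of Corollary 3.* The hypothesis implies (T) for every $P$. Now consider embeddings of a compact $(d-1)$-manifold in $\mathbb R^d$. The condition that $d+1$ one-jets have the same affine tangent hyperplane has codimension $d^2>(d+1)(d-1)$. By the multijet transversality theorem [GG, Chapter II, §4], for a residual set of embeddings no hyperplane is tangent at more than $d$ points. ∎

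*Proof of Corollary 4.* Assume density. Let $\varphi\in C_c^\infty(X)$ and $\delta=\operatorname{dist}(\operatorname{supp}P(-D)\varphi,X^c)$. For $|a|<\delta$, the function $P(-D)\varphi(\cdot-a)$ belongs to $C_c^\infty(X)$ and annihilates all global solutions. It therefore annihilates all solutions in $X$. Testing it against a fundamental solution with pole at $y\notin X$ gives $\varphi(y-a)=0$. This proves (1), and Theorem 1 gives (b).

Conversely, assume (b), and hence (d). By [K21, Theorem 6], which extends a theorem of Trèves, both density statements follow from this property: if $\varphi\in C_c^\infty(\mathbb R^d)$ and $K=\operatorname{supp}P(-D)\varphi\subset X$, then $F=\operatorname{supp}\varphi\subset X$.

To verify it, let $X$ be star-shaped about $0$. The compact set $\bigcup_{0\le s\le1}sK$ has distance $\delta>0$ from $X^c$. By Holmgren's theorem, the normals to $sF$ outside $sK$ lie in $Z$. By (d), the inclusion $sF\subset X$ therefore implies $\operatorname{dist}(sF,X^c)\ge\delta$. So the set of $s\in(0,1]$ with $sF\subset X$ is nonempty, open and closed in $(0,1]$. It thus contains $1$. ∎

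**Example: (T) cannot be omitted.** In $\mathbb R^3$ let
$$X=\{x_3<x_1^2\},\qquad P(D)=\partial_1\partial_2+c\,\partial_3 .$$
The vector $(0,0,-1)$ is singular, and the plane $x_3=0$ touches $\partial X$ along a line. We show that (b) fails for all $c$, whereas $P(D)$ is surjective on $C^\infty(X)$ exactly when $c\ne0$.

For $x_3<0$ we have $d_X(x)\ge-x_3$, with equality exactly when $x_1=0$. So $d_X$ has a strict minimum on the characteristic surface $x_3=-1-x_2^2$, and (b) fails.

For $c=0$, the same inequality shows that (1) fails for $\varphi=\chi(x_1)\beta(x_2,x_3)$. Here $\chi$ and $\beta\ne0$ are test functions, $\chi=1$ near $0$, and $\operatorname{supp}\beta\subset\{x_3<0\}$.

Now let $c\ne0$, $\varphi\in C_c^\infty(X)$ and $\delta=\operatorname{dist}(\operatorname{supp}P(-D)\varphi,X^c)$. The open set
$$O=\{(x_1,x_3):\operatorname{dist}((x_1,0,x_3),X^c)<\delta\}$$
is stable under increasing $x_3$. On $O$, the moments $\varphi_j=\int x_2^j\varphi\,dx_2$ satisfy
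$$c\,\partial_3\varphi_0=0,\qquad c\,\partial_3\varphi_j=-j\,\partial_1\varphi_{j-1}\quad(j\ge1).$$
They have compact support, so by induction they all vanish on $O$. Hence $\varphi(x)=0$ whenever $(x_1,x_3)\in O$. This proves (1).
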